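\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\CP}{\mathcal P}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title{Nonlinear similarity of unipotent representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Topologically conjugate unipotent matrices are linearly conjugate, by a theorem of Kuiper and Robbin. We show that this remains true for commuting families of unipotent matrices exactly in dimensions at most four. We also determine the groups whose unipotent representations are all distinguished by their topological types.
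\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Gamma$ be a topological group, possibly discrete. By a representation of $\Gamma$ we mean a continuous homomorphism $\rho:\Gamma\to\GL(V)$, where $V$ is a finite dimensional real vector space. We call it unipotent if $\rho(\gamma)-1$ is nilpotent for every $\gamma\in\Gamma$.

\begin{dfn}
A topological similarity between two representations $(\rho,V)$ and $(\rho',V')$ of $\Gamma$ is a homeomorphism $h:V\to V'$ such that
\[
 h\circ\rho(\gamma)=\rho'(\gamma)\circ h\qquad\text{for all }\gamma\in\Gamma.
\]
The representations are said to be topologically similar if such an $h$ exists, and linearly similar if it can be chosen to be linear.
\end{dfn}

The nonlinear similarity problem, which goes back to de Rham \cite{dR}, asks when these two relations agree. They obviously differ for expanding or contracting operators, so the interest lies in operators whose eigenvalues have modulus one. The Jordan decomposition splits such an operator into an elliptic part and a unipotent part.

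The elliptic case has been studied extensively. The two relations agree for compact connected Lie groups \cite{Sc}. Cappell and Shaneson \cite{CS} discovered that they differ for certain finite cyclic groups, and the smallest examples have dimension six \cite{CSSW}.

In the unipotent case, the two relations agree for $\Gamma=\Z$ by Kuiper and Robbin \cite{KR}, and for $\Gamma=\R$ by Kuiper \cite{Ku} and Ladis \cite{La} (see also \cite{BW}). To our knowledge, it has not been determined whether they agree for larger groups, even for $\Z^2$ or $\R^2$. We answer this question for all groups.

View the algebra $\R[N]/(N^5)$ as a five dimensional vector space, on which it acts by multiplication. For each $\kappa\in\R$, define a unipotent representation of $\R^2$ on this space by
\[
 \rho_\kappa(t_1,t_2):=\exp\bigl(t_1N+t_2(N^2+\kappa N^4)\bigr).
\]

\begin{thm}\label{five}
The representations $\rho_\kappa$ $(\kappa\in\R)$ are all topologically similar to each other. No two of them are linearly similar, even after restriction to $\Z^2$.
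\end{thm}

Adding trivial summands gives examples in every larger dimension. In contrast to the case of finite groups, a single topological type thus contains a continuum of linear types. The dimension five is optimal:

\begin{thm}\label{four}
Assume that $\Gamma$ is abelian. Then two topologically similar unipotent representations of $\Gamma$ of dimension at most four are linearly similar.
\end{thm}

The proof rests on an invariant which is available for all groups and in all dimensions. For a unipotent representation $(\rho,V)$, put $V_i:=\{0\}$ for $i\le 0$, and
\[
 V_i:=\{v\in V\mid (\rho(\gamma)-1)v\in V_{i-1}\text{ for all }\gamma\in\Gamma\}\qquad(i\geq 1).
\]
By Kolchin's theorem, $V_i=V$ for some $i\geq 0$. The smallest such $i$ is called the length of $\rho$. Each $\rho(\gamma)-1$ induces an operator of degree $-1$ on
\[
 \gr V:=\bigoplus_{i\ge1}\gr_iV,\qquad\text{where }\gr_iV:=V_i/V_{i-1}.
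\]

\begin{thm}\label{graded}
Let $(\rho,V)$ and $(\rho',V')$ be topologically similar unipotent representations of $\Gamma$.
\begin{itemize}
\item There is a graded linear isomorphism $\gr V\to\gr V'$ which intertwines the operators induced by $\rho(\gamma)-1$ and $\rho'(\gamma)-1$, for all $\gamma\in\Gamma$.
\item If $\rho$ has length at most two, then $\rho$ and $\rho'$ are linearly similar.
\end{itemize}
\end{thm}

The length two is optimal as well. For each $\kappa\in\C$, define a representation of the additive group $\C=\R^2$ on the six dimensional real vector space $\C[N]/(N^3)$ by
\[
 \sigma_\kappa(z):=\exp(zN+\kappa\bar zN^2).
\]
It is unipotent and has length three.

\begin{thm}\label{six}
Any two of the representations $\sigma_\kappa$ $(\kappa\in\C)$ are related by a semialgebraic topological similarity. No two of them are linearly similar.
\end{thm}

Write $\Hom(\Gamma,\R)$ for the space of continuous homomorphisms from $\Gamma$ to $\R$. The preceding theorems give the exact range of validity of the unipotent case of the theorem of Kuiper and Robbin.

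\begin{thm}\label{groups}
The following conditions on $\Gamma$ are equivalent.
\begin{itemize}
\item[(a)] Topologically similar unipotent representations of $\Gamma$ are always linearly similar.
\item[(b)] This holds for the unipotent representations of dimension five.
\item[(c)] This holds for the unipotent representations of length three.
\item[(d)] The space $\Hom(\Gamma,\R)$ has dimension at most one.
\end{itemize}
\end{thm}

We do not obtain a complete list of topological invariants, and we do not decide whether Theorem \ref{four} extends to nonabelian groups.

Sections \ref{secgr} and \ref{secfour} treat the positive results. They use limits of long pieces of orbits, an idea which for one operator or one flow is found in \cite{KR,Ku,La}. We need to follow an orbit at several far apart times simultaneously. In dimension four, four such times detect the last linear invariant. In dimension five, on the scale where $\kappa$ could be seen, an orbit meets a bounded set in at most two places, and this leaves enough freedom to absorb $\kappa$. The latter argument is carried out in Sections \ref{secheat} and \ref{secsim}.

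\section{Pairs of unipotent representations}\label{secpair}

Throughout Sections \ref{secpair}, \ref{secgr} and \ref{secfour}, let $h:V\to V'$ be a topological similarity between two unipotent representations $\rho$ and $\rho'$ of $\Gamma$. It maps the space $V_1$ of fixed vectors onto $V_1'$. Invariance of dimension gives
\[
 \dim V=\dim V'\qquad\text{and}\qquad\dim V_1=\dim V_1'.
\]
Subtracting the fixed vector $h(0)$, we assume that $h(0)=0$. Replacing $\Gamma$ by its image, we regard it as a subgroup of $\GL(V)\times\GL(V')$.

Denote by $\g$ the real Lie algebra generated by the elements $\log\gamma$ ($\gamma\in\Gamma$). It strictly lowers both filtrations. Hence $G:=\exp\g$ is a simply connected nilpotent Lie group, and no proper closed connected subgroup of $G$ contains $\Gamma$. We still write $\rho$ and $\rho'$ for the two projections of $G$, and we write $d\rho$ and $d\rho'$ for their differentials.

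\begin{lem}\label{cocompact}
There is a compact subset $\Omega$ of $G$ such that $G=\Omega\,\Gamma$.
\end{lem}
\begin{proof}
A closed subgroup of a simply connected nilpotent Lie group is cocompact if it lies in no proper closed connected subgroup \cite[Theorem 2.1]{Ra}. Apply this to the closure $\bar\Gamma$, and note that $\bar\Gamma\subset\Omega_0\Gamma$ for every neighborhood $\Omega_0$ of the identity.
\end{proof}

For each $j\geq1$, put
\[
 \g_j:=\{X\in\g\mid d\rho(X)V_i\subset V_{i-j}\text{ and }d\rho'(X)V'_i\subset V'_{i-j}\text{ for all }i\}.
\]
Thus $\g_1=\g$. An element $X\in\g_j$ induces operators of degree $-j$ on $\gr V$ and $\gr V'$, which we denote by $X_{[j]}$ and $X'_{[j]}$, respectively.

\begin{lem}\label{nokernel}
For $i\geq2$, the operators $X_{[1]}$ $(X\in\g)$ have no common nonzero null vector in $\gr_iV$. The same holds for $V'$.
\end{lem}
\begin{proof}
Let $v\in V_i$. If $d\rho(\g)v\subset V_{i-2}$, then $(\rho(\gamma)-1)v\in V_{i-2}$ for all $\gamma\in\Gamma$. Therefore $v\in V_{i-1}$.
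\end{proof}

\section{The graded representation}\label{secgr}

The aim of this section is the following refinement of the first assertion of Theorem \ref{graded}.

\begin{prp}\label{gr}
There is a graded linear isomorphism $A:\gr V\to\gr V'$ such that
\[
 A\,X_{[j]}=X'_{[j]}\,A\qquad\text{for all $j\geq 1$ and all $X\in\g_j$}.
\]
\end{prp}

Split the two filtrations, and so identify $V$ with $\gr V$ and $V'$ with $\gr V'$. Let $\pi:V\to V_1$ and $\pi':V'\to V_1'$ be the resulting projections. Denote by $K$ the subgroup of $\GL(V)\times\GL(V')$ generated by the elements
\[
 (\exp X_{[j]},\,\exp X'_{[j]}),\qquad j\geq1,\ X\in\g_j.
\]
For $v\in V$, define a function
\[
 P_v:K\to V_1,\qquad k\mapsto\pi(kv).
\]
Write $\CP$ for the space of these functions. It contains the constant functions with values in $V_1$. Define $P'_{v'}$ and $\CP'$ in the same way.

\begin{lem}\label{coeff}
The map $v\mapsto P_v$ is an isomorphism from $V$ to $\CP$ of representations of $K$, where $K$ acts on $\CP$ by right translations. The same holds for $V'$ and $\CP'$.
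\end{lem}
\begin{proof}
Only the injectivity needs a proof. The kernel is $K$-stable and meets $V_1$ trivially. Being $K$-stable, it is stable under the operators $X_{[1]}$. By Lemma \ref{nokernel}, each nonzero vector is carried to a nonzero vector of $V_1$ by a suitable (possibly empty) product of these operators. Hence the kernel is zero.
\end{proof}

\begin{lem}\label{limit}
One has $h\circ P\in\CP'$ for every $P\in\CP$.
\end{lem}
\begin{proof}
Let $\delta_n\in\GL(V)$ act on $\gr_iV$ by the scalar $n^{1-i}$, and define $\delta_n'$ likewise. Then $\delta_n\to\pi$ and $\delta_n'\to\pi'$ as $n\to\infty$.

We claim that for each $k\in K$ there is a sequence $(\gamma_n)$ in $\Gamma$ with
\begin{equation}\label{approx}
 \bigl(\delta_n^{-1}\rho(\gamma_n)\delta_n,\ \delta_n'^{-1}\rho'(\gamma_n)\delta'_n\bigr)\longrightarrow k.
\end{equation}
The elements with this property form a subgroup, so it is enough to treat the generators. Let $X\in\g_j$. By Lemma \ref{cocompact}, write $\exp(n^jX)=\omega_n\gamma_n$ with $\omega_n\in\Omega$ and $\gamma_n\in\Gamma$. We have
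\[
 \delta_n^{-1}\,d\rho(n^jX)\,\delta_n\to X_{[j]}\qquad\text{and}\qquad\delta_n^{-1}\rho(\omega_n)\delta_n\to1,
\]
the latter because $\rho(\omega_n)-1$ is bounded and strictly lowers the filtration. The same is true on $V'$, and the claim follows.

Now fix $v\in V$, and put $v'_n:=\delta_n'^{-1}h(\delta_nv)$. For $k$ and $(\gamma_n)$ as in \eqref{approx},
\begin{equation}\label{conv}
 \rho'(\gamma_n)\delta_n'\,v_n'=h(\rho(\gamma_n)\delta_nv)\longrightarrow h(\pi(kv)),
\end{equation}
while the operators $\rho'(\gamma_n)\delta'_n$ converge to $\pi'\circ k$. If $(v'_n)$ were unbounded, then along a subsequence $\|v_n'\|$ would tend to infinity and $v_n'/\|v_n'\|$ would tend to a unit vector $v''$. By \eqref{conv}, we would have $P'_{v''}=0$, contrary to Lemma \ref{coeff}. So $(v_n')$ has an accumulation point $v'$, and \eqref{conv} gives $h\circ P_v=P'_{v'}$.
\end{proof}

\begin{lem}\label{linear}
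There is a linear isomorphism $L:V_1\to V_1'$ such that $L\circ P\in\CP'$ for every $P\in\CP$.
\end{lem}
\begin{proof}
Denote by $\mathcal F$ the space of continuous maps $f:V_1\to V_1'$ such that $f\circ P\in\CP'$ for all $P\in\CP$. It is stable under translations of $V_1$, since $\CP$ contains the constants. It is closed under locally uniform limits, since $\CP'$ is finite dimensional. By Lemma \ref{limit}, it therefore contains all mollifications of $h|_{V_1}$.

Take a mollification $f$ which is sufficiently close to the homeomorphism $h|_{V_1}$ on the closed unit ball. By homotopy invariance of the Brouwer degree, the image of $f$ has nonempty interior. By Sard's theorem, the derivative $L$ of $f$ at some point $s\in V_1$ is invertible. For $P\in\CP$, we get
\[
 L\circ P=\lim_{t\to0}\frac{f\circ(s+tP)-f(s)}{t}\in\CP'.\qedhere
\]
\end{proof}

We can now prove Proposition \ref{gr}. Lemmas \ref{coeff} and \ref{linear} give an injective $K$-equivariant linear map $B:V\to V'$. It is bijective since $\dim V=\dim V'$. Taking logarithms, we see that it intertwines $X_{[j]}$ and $X'_{[j]}$ for all $X\in\g_j$. By Lemma \ref{nokernel}, $V_i$ is the common kernel of all products of $i$ operators of the form $X_{[1]}$, and similarly for $V'_i$. Hence $B(V_i)=V_i'$. Since the operators $X_{[j]}$ and $X'_{[j]}$ are homogeneous, the graded map $A$ induced by $B$ also intertwines them. This proves the proposition.

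\section{Abelian groups in dimension at most four}\label{secfour}

Using Proposition \ref{gr} and the chosen splittings, we identify both $V$ and $V'$ with $\gr V$, so that $X_{[j]}=X'_{[j]}$ for all $j$ and all $X\in\g_j$. In particular, $\rho$ and $\rho'$ have the same length.

\begin{lem}\label{len2}
If the length is at most two, then $\rho$ and $\rho'$ are linearly similar.
\end{lem}
\begin{proof}
In this case $d\rho(X)=X_{[1]}=d\rho'(X)$ for all $X\in\g$.
\end{proof}

For the remainder of this section, assume that $\Gamma$ is abelian and that $\dim V\le4$. Then $\g$ is abelian.

\begin{lem}\label{len3}
If the length is three, then $\rho$ and $\rho'$ are linearly similar.
\end{lem}
\begin{proof}
Write
\[
 \alpha(X):\gr_3V\to\gr_2V\qquad\text{and}\qquad\beta(X):\gr_2V\to\gr_1V
\]
for the two components of $X_{[1]}$. Then $\g_2=\ker\alpha\cap\ker\beta$, and commutativity gives
\begin{equation}\label{comm}
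 \beta(X)\alpha(Y)=\beta(Y)\alpha(X),\qquad X,Y\in\g.
\end{equation}
The difference $D:=d\rho'-d\rho$ is a linear map from $\g$ to $\Hom(\gr_3V,\gr_1V)$ which vanishes on $\g_2$.

Let $Z$ be an operator of degree $-1$, with components $Z_1:\gr_2V\to\gr_1V$ and $Z_2:\gr_3V\to\gr_2V$. Conjugation by $1+Z$ adds $Z_1\alpha(X)-\beta(X)Z_2$ to $d\rho(X)$. It thus suffices to write $D(X)$ in this form.

Suppose first that $\dim\gr_1V=1$. By \eqref{comm} and Lemma \ref{nokernel}, $\beta(X)=0$ implies $\alpha(X)=0$. Hence $D$ factors through the map $\beta:\g\to(\gr_2V)^*$. This means that $D(X)=-\beta(X)Z_2$ for some $Z_2$.

Otherwise $\gr_2V$ and $\gr_3V$ are one dimensional, and $\alpha$ is a nonzero linear form. By \eqref{comm}, $\alpha(X)=0$ implies $\beta(X)=0$. Hence $D$ factors through $\alpha$, and $D(X)=Z_1\alpha(X)$ for some $Z_1$.
\end{proof}

When the length is four, one linear invariant escapes Proposition \ref{gr}. To capture it, we say that a sequence in $G$ is returning if its image in the compact torus $G/\bar\Gamma$ tends to the identity. Such a sequence has the form $g_n=\omega_n\gamma_n$, where $\omega_n\to1$ and $\gamma_n\in\Gamma$. Consequently, for a returning sequence $(g_n)$ and vectors $v_n,v\in V$,
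\begin{equation}\label{return}
 \rho(g_n)v_n\to v\qquad\text{implies}\qquad\rho'(g_n)h(v_n)\to h(v).
\end{equation}

\begin{lem}\label{len4}
If the length is four, then $\rho$ and $\rho'$ are linearly similar.
\end{lem}
\begin{proof}
The spaces $\gr_iV$ ($1\le i\le4$) are one dimensional, and the three components of $X\mapsto X_{[1]}$ are nonzero linear forms. Choose $Y\in\g$ on which none of them vanishes. Then $d\rho(Y)$ and $d\rho'(Y)$ are single Jordan blocks. We now identify both $V$ and $V'$ with $\R[N]/(N^4)$, in such a way that $Y$ acts as $N$. Every operator commuting with $N$ is a polynomial in $N$, so
\[
 d\rho=\ell_1N+\ell_2N^2+\ell_3N^3\qquad\text{and}\qquad d\rho'=\ell'_1N+\ell'_2N^2+\ell'_3N^3
\]
for some linear forms $\ell_j,\ell_j'$ on $\g$.

The map $A$ of Proposition \ref{gr} is graded and commutes with $N$, so it is a scalar. We obtain successively that $\ell_1=\ell_1'$, that $\ell_2=\ell_2'$ on $\ker\ell_1$, and that $\ell_3=\ell_3'$ on $\ker\ell_1\cap\ker\ell_2$. If $\ell_2$ vanishes on $\ker\ell_1$, then $d\rho=d\rho'$, because $\g=\R Y\oplus\ker\ell_1$. Otherwise, take $Z\in\g$ with
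\[
 M:=d\rho(Z)=N^2+\kappa N^3\qquad\text{and}\qquad M':=d\rho'(Z)=N^2+\kappa'N^3,
\]
where $\kappa,\kappa'\in\R$. It remains to prove that $\kappa=\kappa'$.

Given finitely many real polynomials without constant terms, there are arbitrarily large integers at which they are simultaneously as close to integers as we please (see \cite[Chapter 1]{Fu}). So we may let $n$ tend to infinity through a sequence of integers for which both $\exp(nY)$ and $\exp(n^2Z)$ are returning.

Put $U:=\R N^2+\R N^3$. This is the kernel as well as the image of $M$, and also of $M'$. Let $u_0,u_1\in U$, choose $v$ with $Mv=u_1$, and put $v_n:=u_0+n^{-2}v$. For $j=0,1,2$, we have $\rho(\exp jn^2Z)v_n\to u_0+ju_1$. By \eqref{return},
\[
 h(v_n)+jn^2M'h(v_n)\longrightarrow h(u_0+ju_1).
\]
It follows that $M'h(u_0)=0$ and that $h(u_0)+h(u_0+2u_1)=2h(u_0+u_1)$. As $h$ is continuous and injective, and $h(0)=0$, it restricts to a linear automorphism of $U$. Since $\Gamma$ acts on $U$ by $1+\ell_1(\log\gamma)N$ in both representations, this automorphism commutes with $N$. Hence it is multiplication by a unit of $\R[N]/(N^4)$. Dividing $h$ by this unit, we assume that $h$ is the identity on $U$.

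Now take $v_n:=n^{-2}\in\R[N]/(N^4)$, and write
\[
 h(v_n)=\eps_n+a_nN+b_nN^2+c_nN^3.
\]
This tends to $0$. Since $\rho(\exp n^2Z)v_n\to N^2+\kappa N^3$, we get from \eqref{return} that $n^2M'h(v_n)\to N^2+\kappa N^3$. In other words,
\begin{equation}\label{coeffs}
 n^2\eps_n\to1\qquad\text{and}\qquad n^2a_n\to\kappa-\kappa'.
\end{equation}
The two sequences $g_n^\pm:=\exp(\pm6nY-6n^2Z)$ are returning, and
\[
 \rho(g_n^\pm)=1\pm6nN+12n^2N^2-6\kappa n^2N^3.
\]
The same formula holds for $\rho'$, with $\kappa'$ in place of $\kappa$. Both $\rho(g_n^+)v_n$ and $\rho(g_n^-)v_n$ tend to $12N^2-6\kappa N^3$. Apply \eqref{return}, average over the two signs, and take the coefficient of $N^3$. The result is
\[
 c_n+12n^2a_n-6\kappa'n^2\eps_n\longrightarrow-6\kappa.
\]
By \eqref{coeffs}, this says that $12(\kappa-\kappa')-6\kappa'=-6\kappa$. Therefore $\kappa=\kappa'$.
\end{proof}

\section{An interpolation problem in degree four}\label{secheat}

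Define polynomials $p_1,\dots,p_4$ in four real variables $x,y,w,u$ by the identity
\[
 \exp(xN+yN^2+wN^3+uN^4)=1+p_1N+p_2N^2+p_3N^3+p_4N^4
\]
in $\R[N]/(N^5)$. Explicitly,
\begin{gather*}
 p_1=x,\qquad p_2=y+\frac{x^2}2,\qquad p_3=w+xy+\frac{x^3}6,\\
 p_4=u+xw+\frac{y^2}2+\frac{x^2y}2+\frac{x^4}{24}.
\end{gather*}
Put $\|p\|:=|p_1|+|p_2|+|p_3|+|p_4|$. For a triple $s=(s_2,s_3,s_4)$ of functions of $(w,u)$, put
\[
 E_3^s:=s_2p_1+s_3\qquad\text{and}\qquad E_4^s:=y+s_2p_2+s_3p_1+s_4.
\]
Note that $E_3^s$ and $E_4^s$ depend affinely on $s$. This section proves the following estimate.

\begin{prp}\label{estimate}
For every $\eta>0$, there exist smooth $\eta$-Lipschitz functions $s_2,s_3,s_4$ of $(w,u)\in\R^2$, and a constant $C$, such that
\[
 |s_2|+s_2^2+|E_3^s|+|E_4^s|\le\eta\|p\|+C\qquad\text{on }\R^4.
\]
\end{prp}

Give $x,y,w,u$ the weights $1,2,3,4$. Homogeneity will always refer to the corresponding dilations by positive numbers. In particular, $p_j$ is homogeneous of degree $j$. The difficulty in Proposition \ref{estimate} is concentrated near the surface $p_3=p_4=0$. This surface is the graph of a map $F:(x,y)\mapsto(w,u)$. Writing $b:=p_2=y+x^2/2$, we have
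\begin{equation}\label{F}
 F(x,y)=\Bigl(\frac{x^3}3-xb,\ -\frac{x^4}4+x^2b-\frac{b^2}2\Bigr)
 \qquad\text{and}\qquad
 \frac{\partial F}{\partial x}=(-b,\,xb).
\end{equation}
Here and below, $\partial/\partial x$ is taken with $y$ fixed.

\begin{lem}\label{fibers}
The map $F$ vanishes only at the origin, and each of its fibers has at most two points. Suppose that a fiber has two points, with coordinates $(x_0,b_0)$ and $(x_1,b_1)$, and that $b_0=0$. Then $x_0x_1<0$ and $b_1>0$.
\end{lem}
\begin{proof}
Consider the fiber over $(w,u)$. If $w=0$, then either $x=0$ and $u=-b^2/2$, or $b=x^2/3$ and $u=x^4/36$. So the fiber is the origin when $u=0$, and otherwise it consists of two points, both with $b\ne0$.

If $w\neq0$, then $x\neq0$, $b=x^2/3-w/x$, and
\[
 u=\frac{x^4}{36}-\frac{2wx}3-\frac{w^2}{2x^2}.
\]
For fixed $w$, the right-hand side has derivative $(x^2/3-w/x)^2/x$. It is thus strictly monotone on each of the half lines $x>0$ and $x<0$, and each half line contributes at most one point. Finally, if $b_0=0$, then $w=x_0^3/3$. Hence $w/x_1<0$ and $b_1>0$.
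\end{proof}

Put $T:=(w^8+u^6)^{1/24}$. Away from the origin, this is a smooth positive function of degree one.

\begin{lem}\label{surface}
For every $\eta>0$, there are smooth functions $s_2,s_3,s_4$ on $\R^2\setminus\{0\}$, homogeneous of degrees $0,1,2$ respectively, with the following properties at all nonzero points of the graph of $F$:
\begin{itemize}
\item $|E_4^s|\le\eta|b|$;
\item $E_3^s=0$ if $b=0$.
\end{itemize}
\end{lem}
\begin{proof}
The sets $\Sigma:=\{T=1\}$ and $\mathcal C:=F^{-1}(\Sigma)$ are compact smooth curves, since they are level sets of positive smooth homogeneous functions on the punctured plane. By homogeneity, it suffices to define $s$ on $\Sigma$ and to check the two properties on $\mathcal C$. Exactly two points of $\mathcal C$ have $b=0$. We call these points, and also their images in $\Sigma$, special.

Fix $q\in\Sigma$. We first find a constant triple $c=(c_2,c_3,c_4)$ such that
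\[
 E_4^c=(1+c_2)b-\frac{x^2}2+c_3x+c_4
\]
vanishes on $F^{-1}(q)$, and such that $E_3^c$ vanishes at the special point of $F^{-1}(q)$ if there is one. If $q$ is not special, this is possible because an affine function of $(x,b)$ can take any prescribed values at two points. If the fiber contains a special point $(x,b)=(x_0,0)$, take
\[
 c_3=-c_2x_0\qquad\text{and}\qquad c_4=\bigl(\tfrac12+c_2\bigr)x_0^2.
\]
Then $E_3^c$ and $E_4^c$ vanish at that point, and
\[
 E_4^c=b-\frac{x^2-x_0^2}2+c_2\,(b-x_0x+x_0^2).
\]
By Lemma \ref{fibers}, the fiber has at most one other point, and the coefficient of $c_2$ is positive there. So we can choose $c_2$ to make $E_4^c$ vanish there too.

Next we check that $|E_4^c|\le\eta|b|$ on a neighborhood of $F^{-1}(q)$ in $\mathcal C$. This is clear near a point with $b\neq0$. At a special point, $\partial F/\partial x=0$ by \eqref{F}, so $\partial/\partial x$ is tangent to $\mathcal C$. At that point,
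\[
 \frac{\partial b}{\partial x}=x_0\neq0\qquad\text{and}\qquad\frac{\partial E_4^c}{\partial x}=E_3^c=0.
\]
Thus $b$ is a local coordinate on $\mathcal C$, and $E_4^c=O(b^2)$ along $\mathcal C$.

Since $\mathcal C$ is compact, $q$ has an open neighborhood $U_q$ in $\Sigma$ such that $|E_4^c|\le\eta|b|$ on $F^{-1}(U_q)$. Shrink $U_q$ so that it contains no special point other than possibly $q$. Define $s$ by combining the constant triples with a smooth partition of unity subordinate to the cover $\{U_q\}$. Both properties are preserved under convex combinations, so they hold for $s$.
\end{proof}

We turn to the proof of Proposition \ref{estimate}. Apply Lemma \ref{surface} with $\eta/2$ in place of $\eta$. Multiply the resulting functions by $\chi(T/T_0)$, where $T_0\geq1$, and $\chi$ is a smooth function which equals $0$ on $[0,1]$ and equals $1$ on $[2,\infty)$. We keep the notation $s_j$ for the products, which are smooth on $\R^2$. Their first derivatives vanish for $T<T_0$, and for $T\ge T_0$ they satisfy
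\begin{equation}\label{deriv}
 \frac{\partial s_j}{\partial w}=O(T^{j-5})\qquad\text{and}\qquad\frac{\partial s_j}{\partial u}=O(T^{j-6}),
\end{equation}
uniformly in $T_0$. Since $j\le4$, we may fix $T_0$ so large that all three functions are $\eta$-Lipschitz. Moreover $s_j=O(T^{j-2})$, and in particular $s_2$ is bounded.

It remains to estimate $|E_3^s|+|E_4^s|$. The implied constants below may depend on $s$. Put $r:=|x|+|y|^{1/2}$, and note that
\begin{equation}\label{offset}
 (w,u)=F(x,y)+(p_3,\ p_4-xp_3).
\end{equation}
By Lemma \ref{fibers} and homogeneity, there is a constant $\theta>0$ with the following property: whenever
\begin{equation}\label{near}
 |p_3|\le\theta r^3\qquad\text{and}\qquad|p_4|\le\theta r^4,
\end{equation}
the function $T$ is comparable to $r$ along the whole segment from $F(x,y)$ to $(w,u)$.

Suppose first that \eqref{near} fails. Then $r=O(1+\|p\|^{1/3})$. By \eqref{offset}, the same bound holds for $T$. Therefore
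\[
 |E_3^s|+|E_4^s|=O(1+r^2+T^2)=O(1+\|p\|^{2/3}),
\]
which is at most $\eta\|p\|$ plus a constant.

Suppose next that \eqref{near} holds and that $r$ is large. Then the cutoff equals $1$ along the segment. On the graph of $F$, the function $E_3^s$ of Lemma \ref{surface} is smooth away from the origin, has degree one, and vanishes on the parabola $b=0$. Its quotient by $b$ is therefore smooth away from the origin and has degree $-1$. So at the point $(x,y,F(x,y))$ we have
\[
 |E_3^s|+|E_4^s|\le\frac\eta2|p_2|+O\Bigl(\frac{|p_2|}r\Bigr).
\]
By \eqref{deriv}, the derivatives of $E_3^s$ and $E_4^s$ on the segment are $O(r^{-1})$ with respect to $w$, and $O(r^{-2})$ with respect to $u$. By \eqref{offset}, passing to the point $(x,y,w,u)$ changes these two functions by $O((|p_3|+|p_4|)/r)$. Hence $|E_3^s|+|E_4^s|\le\eta\|p\|$ once $r$ is large enough.

Finally, the points which satisfy \eqref{near} and have bounded $r$ form a bounded subset of $\R^4$. They only affect the constant $C$. This completes the proof of Proposition \ref{estimate}.

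\section{Construction of the similarities}\label{secsim}

We begin with the five dimensional family.

\begin{prp}\label{sim5}
For every $\kappa\in\R$, the representations $\rho_0$ and $\rho_\kappa$ are topologically similar.
\end{prp}
\begin{proof}
Let $V:=\R[N]/(N^5)$. For $v\in V$, write $\eps$ for its constant term, and $\|v\|$ for the sum of the absolute values of its coefficients. If $\eps\neq0$, then there is a unique expression
\[
 v=\eps\exp(xN+yN^2+wN^3+uN^4),
\]
and $|\eps|\,\|p\|\le\|v\|$. The operator $\rho_0(t_1,t_2)$ adds $(t_1,t_2)$ to $(x,y)$, and it preserves $\eps$, $w$ and $u$.

Fix a small number $\eta_0>0$, depending on $\kappa$. For each integer $m\geq1$, let $s^{(m)}$ and $C_m$ be given by Proposition \ref{estimate} with $\eta=\eta_0/m$. Choose a strictly decreasing sequence of positive numbers $\eps_m\to0$ with $\eps_mC_m\le1/m$. Take a smooth partition of unity $\{\psi_m\}_{m\geq1}$ on $\R\setminus\{0\}$ such that $\psi_1$ is supported in $\{|\eps|>\eps_3\}$, and $\psi_m$ is supported in $\{\eps_{m+2}<|\eps|<\eps_m\}$ for $m\geq2$. Put
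\[
 s(\eps,w,u):=\sum_{m\ge1}\psi_m(\eps)\,s^{(m)}(w,u),
\]
and define
\[
 h(v):=\begin{cases}
 \exp\bigl(\kappa s_2N^2+\kappa s_3N^3+\kappa(s_4+y)N^4\bigr)\,v,&\text{if }\eps\neq0;\\
 v,&\text{if }\eps=0.
 \end{cases}
\]

\emph{Equivariance.} The function $s$ is invariant under $\rho_0$. So for $\eps\neq0$,
\[
 h(\rho_0(t_1,t_2)v)=\exp(\kappa t_2N^4)\,\rho_0(t_1,t_2)\,h(v)=\rho_\kappa(t_1,t_2)\,h(v).
\]
On the invariant hyperplane $\eps=0$, the operator $N^4$ vanishes and the two representations coincide.

\emph{Continuity.} The map $h$ is smooth where $\eps\neq0$. There we have
\[
 h(v)-v=\kappa\eps\Bigl(s_2N^2+E_3^sN^3+\bigl(E_4^s+\tfrac\kappa2s_2^2\bigr)N^4\Bigr).
\]
By convexity and Proposition \ref{estimate}, for $0<|\eps|\le\eps_3$,
\[
 |\eps|\bigl(|s_2|+s_2^2+|E_3^s|+|E_4^s|\bigr)\le\sum_{m\geq2}\psi_m(\eps)\,\frac{\eta_0\|v\|+1}{m}.
\]
Each $\psi_m$ vanishes near $0$. Hence the right-hand side tends to $0$ as $\eps\to0$, uniformly for bounded $v$. Thus $h$ is also continuous at the points of the hyperplane $\eps=0$.

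\emph{Bijectivity.} The map $h$ preserves $\eps$. For fixed $\eps\neq0$, it sends $(x,y,w,u)$ to $(x,y',w',u')$, where
\[
 y'=y+\kappa s_2\qquad\text{and}\qquad(w',\,u'-\kappa y')=(w,u)+(\kappa s_3,\ \kappa s_4-\kappa^2s_2).
\]
The functions $s_j(\eps,\cdot,\cdot)$ are $\eta_0$-Lipschitz. If $\eta_0$ is small enough, the last expression is therefore the identity plus a contraction, and so is a bijective function of $(w,u)\in\R^2$. Thus any $(y',w',u')$ determines a unique $(w,u)$, and then a unique $y$.

By invariance of domain, the continuous bijection $h:V\to V$ is a homeomorphism.
\end{proof}

For the six dimensional family there is a closed formula.

\begin{prp}\label{sim6}
For every $\kappa\in\C$, there is a semialgebraic topological similarity between $\sigma_0$ and $\sigma_\kappa$.
\end{prp}
\begin{proof}
Let $v=\eps+aN+bN^2\in\C[N]/(N^3)$, and put $q:=a^2-2\eps b$. If $\eps=0$, define $h(v):=v$. If $\eps\neq0$, write $v=\eps\exp(xN+yN^2)$, so that $x=a/\eps$ and $q=-2\eps^2y$, and define
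\[
 h(v):=\exp\bigl(sN+\kappa(\bar x+\bar s)N^2\bigr)\,v,\qquad\text{where }\ s:=-\kappa\,\frac{\eps}{\bar\eps}\cdot\frac{\bar q}{|q|+|\eps|}.
\]
The map $h$ is semialgebraic and preserves $\eps$. For fixed $\eps\neq0$, the number $s$ depends only on $y$, and $h$ is given by
\[
 (x,y)\longmapsto(x+s,\ y+\kappa(\bar x+\bar s)).
\]
This is a composition of two shears, and hence a bijection. It is equivariant, because $\sigma_\kappa(z)$ adds $(z,\kappa\bar z)$ to $(x,y)$. On the subspace $\eps=0$, the two representations coincide.

For $\eps\neq0$, we have $|s|\le|\kappa|$ and
\[
 h(v)-v=\kappa\,\frac\eps{\bar\eps}\Bigl(\bar a-\frac{a\bar q}{|q|+|\eps|}\Bigr)N^2+O(|\eps|).
\]
Let $v$ tend to $a_0N+b_0N^2$. If $a_0=0$, the expression in parentheses tends to $0$, since its modulus is at most $2|a|$. If $a_0\neq0$, then $q\to a_0^2$, and the expression tends to $\bar a_0-a_0\bar a_0^2/|a_0|^2=0$. So $h$ is continuous, and it is a homeomorphism by invariance of domain.
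\end{proof}

\begin{lem}\label{distinct}
Let $\Lambda$ be a subgroup of $\R^2=\C$ which spans it over $\R$, and let $\kappa\neq\kappa'$. Then $\rho_\kappa|_\Lambda$ and $\rho_{\kappa'}|_\Lambda$ are not linearly similar, and neither are $\sigma_\kappa|_\Lambda$ and $\sigma_{\kappa'}|_\Lambda$.
\end{lem}
\begin{proof}
A linear similarity intertwines the logarithms of the operators of $\Lambda$. Hence it intertwines the differentials of the two representations of $\R^2$.

The generators $X_1=N$ and $X_2=N^2+\kappa N^4$ of $\rho_\kappa$ satisfy $X_2-X_1^2=\kappa X_1^4$, and $X_1^4\neq0$. So $\kappa$ is a linear invariant of $\rho_\kappa$.

Let $B$ be a real linear similarity from $\sigma_\kappa$ to $\sigma_{\kappa'}$. It preserves the filtration by the powers of $N$. Its three diagonal blocks $B_0,B_1,B_2:\C\to\C$ satisfy $B_{i+1}(z\eps)=zB_i(\eps)$ for all $z,\eps\in\C$. Thus they are all multiplication by one nonzero complex number, which we may take to be $1$. Denote by $Z_1:\C\to\C N$ and $Z_2:\C N\to\C N^2$ the next blocks of $B$, viewed as real linear endomorphisms of $\C$. Comparing the coefficients of $N^2$ gives
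\[
 Z_2(z\eps)-zZ_1(\eps)=(\kappa'-\kappa)\bar z\eps.
\]
Put $z=e^{it}$ and $\eps=e^{-it}$. The left-hand side is a linear combination of $1$ and $e^{2it}$, whereas the right-hand side equals $(\kappa'-\kappa)e^{-2it}$. This contradicts $\kappa\neq\kappa'$.
\end{proof}

\section{Proofs of the theorems stated in the Introduction}

Theorem \ref{five} follows from Proposition \ref{sim5} and Lemma \ref{distinct}. Theorem \ref{six} follows from Proposition \ref{sim6} and the same lemma.

Theorem \ref{four} is the union of Lemmas \ref{len2}, \ref{len3} and \ref{len4}.

The operator which $\rho(\gamma)-1$ induces on $\gr V$ equals $(\log\gamma)_{[1]}$. So the first assertion of Theorem \ref{graded} is the case $j=1$ of Proposition \ref{gr}. Its second assertion is Lemma \ref{len2}, which holds for all groups and in all dimensions.

It remains to prove Theorem \ref{groups}. Clearly (a) implies (b) and (c). If (d) fails, then there is a continuous homomorphism $\varphi:\Gamma\to\R^2$ whose image spans $\R^2$. By Propositions \ref{sim5} and \ref{sim6} and Lemma \ref{distinct}, the representations $\rho_\kappa\circ\varphi$ violate (b), and the representations $\sigma_\kappa\circ\varphi$ violate (c).

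Finally assume (d). Let $\rho$ and $\rho'$ be topologically similar unipotent representations, and let $\g$ be as in Section \ref{secpair}. Each linear form $\lambda$ on $\g/[\g,\g]$ defines a continuous homomorphism $\gamma\mapsto\lambda(\log\gamma)$ from $\Gamma$ to $\R$. This homomorphism determines $\lambda$, since the elements $\log\gamma$ generate $\g$. Hence $\dim\g/[\g,\g]\le1$. As $\g$ is nilpotent, it follows that $\g=\R X$ for some $X$. Then $V_i$ is the kernel of $d\rho(X)^i$, and $V'_i$ is the kernel of $d\rho'(X)^i$. These kernels have equal dimensions by Proposition \ref{gr}. So $d\rho(X)$ and $d\rho'(X)$ have the same Jordan form, and (a) holds.

\end{document}
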